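# A short proof of the classification of linked 3-manifolds in 6-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avvakumov classified the smooth embeddings $M_1\sqcup M_2\to S^6$ of two closed connected orientable 3-manifolds up to isotopy. We give a short proof of his theorem. A spherical link $g$ fixes the class of an embedding $f$ exactly when $f$ has a self-concordance with one local singularity, whose link is $g$. Gluing the two ends shows that $g$ bounds punctured copies of $M_1\times S^1$ and $M_2\times S^1$ in $D^7$. The invariants of $g$ are then cup products in these manifolds. The proof uses neither surgery presentations nor the classification for connected 3-manifolds, which it reproves.

## 1. Introduction

We work in the smooth category. Fix closed connected oriented 3-manifolds $M_1,M_2$ and put $M=M_1\sqcup M_2$ and $I=[0,1]$. The indices $i,j,k$ range over $\{1,2\}$. Let $E^6(M)$ be the set of isotopy classes of embeddings $M\to S^6$. By general position we may take embeddings and isotopies to lie in $\mathbb R^6\subset S^6$.

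**Spherical links.** For embeddings $f$ of $M$ and $g=g_1\sqcup g_2$ of $S^3\sqcup S^3$, the sum $f\#g$ is formed by placing $f$ and $g$ in disjoint balls and joining corresponding components by tubes. This makes $E^6(S^3\sqcup S^3)$ a group acting on $E^6(M)$.

Let $\lambda_1(g)$ be the Hopf invariant of $h\circ g_1$, where $h:S^6\setminus g_2(S^3)\to S^2$ is a homotopy equivalence. Define $\lambda_2(g)$ symmetrically. Put $r_i(g)=r(g_i)$, where $r:E^6(S^3)\to\mathbb Z$ is Haefliger's isomorphism, recalled in §2.

**Whitney invariants.** Let $F:M\times I\to\mathbb R^6\times I$ be the track of a generic homotopy between embeddings $f$ and $f'$. Its double curves are
$$\Sigma_{ij}=\operatorname{closure}\{x\in M_i\times I:\ F(x)=F(y)\text{ for some }y\in M_j\times I,\ y\ne x\}.$$
We co-orient $\Sigma_{ij}$ at $x$ by the co-orientation of the sheet through $y$. The classes $w_{ij}(f,f')=[\Sigma_{ij}]\in H_1(M_i)$ are the usual Whitney invariants. They do not depend on $F$, and they add under concatenation.

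Fix an embedding $f^0$ whose components lie in $S^5$, as is possible by [Hi61], and in disjoint 6-balls. Put $w_{ij}(f)=w_{ij}(f^0,f)$. In the notation of [Av22],
$$W_1=w_{11},\qquad L_1=w_{12},\qquad W_2=w_{22},\qquad L_2=w_{21}.$$
These invariants agree on $f$ and $f\#g$, because the two are joined by a homotopy whose double curves lie in balls.

Let $\mathrm{Stab}_f\subset\mathbb Z^4$ be the subgroup consisting of the sums
$$
\begin{aligned}
&(0,\ 2L_1\cdot\alpha,\ W_1\cdot\alpha,\ 0)+(2L_1\cdot\beta,\ 2W_1\cdot\beta,\ 0,\ 0)\\
{}+{}&(2L_2\cdot\gamma,\ 0,\ 0,\ W_2\cdot\gamma)+(2W_2\cdot\delta,\ 2L_2\cdot\delta,\ 0,\ 0),
\end{aligned}\tag{1}
$$
where $\alpha,\beta\in H_2(M_1)$ and $\gamma,\delta\in H_2(M_2)$. The invariants are evaluated at $f$, and the dot is the intersection pairing.

**Theorem** (Avvakumov [Av22]; Theorem 1.11 of the 2017 arXiv version).

**(I)** *The map $WL=(W_1,L_1,W_2,L_2):E^6(M)\to H_1(M_1)^2\times H_1(M_2)^2$ is surjective.*

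**(II)** *The group $E^6(S^3\sqcup S^3)$ acts transitively on each fibre of $WL$.*

**(III)** *$[f]\#[g]=[f]$ if and only if $(\lambda_1,\lambda_2,r_1,r_2)(g)\in\mathrm{Stab}_f$.*

### Previous work

Haefliger classified knots and links of 3-spheres in $S^6$ [Ha62a, Ha62b, Ha66]. A. Skopenkov classified embeddings of a connected 3-manifold [Sk08]. He gave one proof by Kreck's modified surgery, and another by smoothing theory and the Boéchat–Haefliger formula. Avvakumov treated embeddings of $(S^1\times S^2)\sqcup S^3$ with unknotted components in [Av16], and the general case in [Av22].

The latter is the only proof of the Theorem that I know of. In its arXiv version, it presents each $M_i$ by surgery on a link in $S^3$ and introduces an auxiliary set of embeddings of the link exteriors. It compares this set with $E^6(M)$ and $E^6(S^3\sqcup S^3)$ through five main lemmas, one of which computes the change of eight invariants under four moves. It also relies on Skopenkov's classification, and on a formula for the Haefliger invariant of the sum of two linked knots.

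### What is new

The proof below is new. It replaces that apparatus with two steps.

1. An engulfing lemma (Lemma 2) gathers the double points of a suitable immersed concordance into one ball. It gives both (II) and the isotopies needed in (III).
2. One application of Stokes' theorem (Lemma 3) expresses the linking coefficients as cup products on spanning 4-manifolds. Formula (1) is then the cup product of $M_i\times S^1$ written out.

Apart from textbook topology, we use only the classical results in §2. In particular, we use no lemma of [Av22] and do not assume Skopenkov's classification.

Several ideas are borrowed. Engulfing a double set goes back to Penrose–Whitehead–Zeeman [PWZ61] and Irwin [Ir65]. Reduction to the top cell is standard; see [HH63, Sk08]. The construction for (I) is essentially that of [Sk08], also used in [Av22]. The use of a singular 4-manifold in 7-space to find the stabiliser is suggested by the second proof in [Sk08].

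## 2. Classical tools and conventions

The product of a manifold with $I$ is oriented so that the end $t=1$ has the given orientation. In formulas, $\pm$ denotes a sign that depends only on orientation conventions, and not on the indices or the embeddings.

Let $V$ be a normally framed oriented submanifold of codimension 3, with tubular neighbourhood $V\times D^3$ oriented as the ambient manifold. Linking numbers $\operatorname{lk}(\,\cdot\,,V)$ are normalised to equal $1$ on the meridian $\mathrm{pt}\times S^2$. For a 2-cycle $z$ in $V$, let $z^+$ be its push-off along the first framing vector. Since $H_2(SO(3);\mathbb Z)=0$, the homology class of $z^+$ in the normal sphere bundle is *independent of the framing* chosen over $z$.

**(A) Haefliger's invariant** ([Ha62a, Ha66]; reviewed in [Mo11, §8.1]). Suppose a knot $S^3\to S^6$ bounds a compact, properly embedded, normally framed 4-manifold $V\subset D^7$ of signature zero. Define $\ell\in H^2(V;\mathbb R)=H^2(V,\partial V;\mathbb R)$ by $\ell(z)=\operatorname{lk}(z^+,V)$. Then, by definition, the knot has invariant
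$$r=-\tfrac12\,\ell^2 .$$
Here and below, top-degree products are evaluated on the fundamental class. Remark 1 checks that our choice of sign agrees with [Av22].

**(B) Haefliger's classification of links** [Ha62b, Ha66]. The homomorphism $(\lambda_1,\lambda_2,r_1,r_2):E^6(S^3\sqcup S^3)\to\mathbb Z^4$ is injective.

**(C) Concordance implies isotopy** for embeddings of closed manifolds in codimension at least 3 [Hu70].

**(D) Whitehead's integral** [Wh47]. Let $\sigma$ be a 2-form on $S^2$ with integral $1$ or $-1$. The Hopf invariant of $\varphi:S^3\to S^2$ is $\int_{S^3}\eta\wedge d\eta$, where $d\eta=\varphi^*\sigma$.

**(E) The Smale–Hirsch theorem** [Hi59]. Let $X$ be compact and $\dim X<\dim Y$. Regular homotopy classes of immersions $X\to Y$ correspond to homotopy classes of bundle monomorphisms $TX\to TY$. If a map is covered by a bundle monomorphism that equals its differential near $\partial X$, then it is homotopic to an immersion, relative to a neighbourhood of $\partial X$.

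It follows that *any two embeddings $M\to\mathbb R^6$ are regularly homotopic*. Indeed, $M_i$ is parallelisable, and $SO(6)/SO(3)$ is 2-connected with $\pi_3=\mathbb Z/2$. So $M_i$ has exactly two classes of immersions. The parity of the number of double points is a regular homotopy invariant. It takes both values, since one can add a local double point [Wh44], so it distinguishes the two classes.

## 3. Almost concordances

An **almost concordance** from $f$ to $f'$ is a map $F:M\times I\to\mathbb R^6\times I$, together with a smooth 7-ball $N\subset\mathbb R^6\times(0,1)$, such that:

- $F$ equals $f\times\mathrm{id}$ near $t=0$ and $f'\times\mathrm{id}$ near $t=1$, and maps interior to interior;
- $F$ is transverse to $\partial N$, and $F^{-1}(N)=D_1\sqcup D_2$, where $D_i$ is a 4-ball in $M_i\times(0,1)$;
- $F$ is an embedding outside the interiors of $D_1$ and $D_2$.

Its **link** is the spherical link $F:\partial D_1\sqcup\partial D_2\to\partial N$.

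We use the following standard **tubing move**. Suppose a 4-manifold is mapped by $F$ to a 7-manifold, and $N$ is a codimension-zero submanifold with connected boundary and simply connected exterior. Suppose $F$ is transverse to $\partial N$ and is an embedding over the exterior.

Let $\rho$ be an arc in $\operatorname{im}F$ that lies outside $N$ and has its ends on $\partial N$. Join the ends by an arc $\rho'\subset\partial N$ whose interior misses $\operatorname{im}F$. Since $2+4<7$, the loop $\rho\cup\rho'$ bounds an embedded half-disc that leaves $N$ and $\operatorname{im}F$ normally and otherwise misses them. Add a thin neighbourhood of this half-disc to $N$. Then:

- $N$ changes only by an isotopy;
- $F^{-1}(N)$ gains a 1-handle along $F^{-1}(\rho)$;
- the submanifold $\operatorname{im}F\cap\partial N$ of $\partial N$ changes by a tube along $\rho'$.

To see this, take coordinates $(x,y,v)\in\mathbb R\times\mathbb R\times\mathbb R^5$ near the half-disc in which $N=\{y\le0\}$ and $\operatorname{im}F=\{y=1-x^2,\ v\in\mathbb R^3\}$. The move raises $\partial N$ over the top of this arch for small $v$.

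**Lemma 1.** *$[f']=[f]\#[g]$ if and only if there is an almost concordance from $f$ to $f'$ with link $g$.*

*Proof.* Suppose $[f']=[f]\#[g]$. Place $g$ in a 6-ball $B$ missing $f(M)$, and let $N$ be $B\times[\frac14,\frac12]$ with its corners rounded. Join $f(M)\times I$ to $g(S^3\sqcup S^3)\times[\frac12,1]$ by two boundary connected sums at level $t=1$. This embeds $M\times I$ minus two balls, and we map those balls into $N$. We obtain an almost concordance from $f$ to $f\#g$ with link $g$. Follow it by an isotopy to $f'$.

Conversely, let $(F,N)$ be given. Join $N$ to a thin collar $S^6\times[0,\varepsilon]$ by a 1-handle missing $\operatorname{im}F$. The union is again a collar of $S^6\times0$, and its inner boundary meets $\operatorname{im}F$ in the split union of $f$ and $g$. For each $i$, apply the tubing move to the image of an arc from $M_i\times\varepsilon$ to $\partial D_i$. The exterior of the resulting collar is a copy of $S^6\times I$, and its preimage is a copy of $M\times I$. On this preimage $F$ is a concordance from $f\#g$ to $f'$. Apply (C). ∎

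Fix a 2-dimensional spine $K\subset M$, that is, a subcomplex of a smooth triangulation with $M_i\setminus K\cong\mathbb R^3$ for each $i$. Given an embedding $f$, put
$$C=\mathbb R^6\setminus f(K),\qquad Q=C\times(0,1),\qquad X=(M\setminus K)\times(0,1)\cong\mathbb R^4\sqcup\mathbb R^4 .$$
By general position, $C$ and $Q$ are 2-connected. The Hurewicz theorem and Alexander and Poincaré duality give
$$\pi_3(C)\cong H_3(C)\cong H^2(K)\cong H_1(M,M\setminus K)\cong H_1(M),\tag{2}$$
$$\pi_4(C)\twoheadrightarrow H_4(C)\cong H^1(K)\cong\operatorname{Hom}(H_1(M),\mathbb Z).\tag{3}$$
The isomorphism (2) is computed by spanning a 3-sphere by a 4-chain in $\mathbb R^6$ and intersecting this chain with $f(M)$ near $f(K)$. The surjection (3) records the linking numbers of a 4-sphere with loops in $f(K)$.

**Lemma 2.** *Let $f,f'$ be embeddings, and let $F:M\times I\to\mathbb R^6\times I$ be a self-transverse immersion. Suppose that $F$ equals $f\times\mathrm{id}$ near $(M\times0)\cup(K\times I)$, equals $f'\times\mathrm{id}$ near $M\times1$, and maps $X$ into $Q$. Then $(F,N)$ is an almost concordance for some ball $N\subset Q$.*

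*Proof.* We have $F^{-1}(Q)=X$. There are no triple points, and the double set is a closed 1-manifold $\Sigma\subset X$. The codimension is odd, so exchanging the two sheets reverses the orientation of their intersection. An orientation of a circle of $F(\Sigma)$ therefore orders the sheets along it, and its preimage consists of two circles.

We build $N$ by adding thin handles in $Q$, rounding corners and keeping $\partial N$ transverse to $F$. Start with a tubular neighbourhood of $F(\Sigma)$. Add two small balls, centred at the images of a non-double point of each component of $X$.

*Step 1: make $F^{-1}(N)$ a union of balls.* Circles in $\mathbb R^4$ are unknotted and unlinked, so the circles of $\Sigma$ bound disjoint discs in $X$, missing the preimages of the two small balls. Add to $N$ the 2-handles whose cores are the parts of the images of these discs outside $N$. Each component of $F^{-1}(N)$ is now a neighbourhood of a disc or a point, hence a 4-ball.

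Each component $S^1\times D^6$ of $N$ has received two 2-handles along longitudes. The first turns it into a ball, and the second into a $D^5$-bundle over $S^2$.

*Step 2: make $N$ a union of balls.* In the boundary of each such bundle choose a section $S^2$ missing $\operatorname{im}F$, which is possible as $2+3<6$. The exterior of $N$ in $Q$ is 2-connected, since $N$ is a tubular neighbourhood of points and 2-spheres. As $3+3<7$, the sections bound disjoint properly embedded 3-discs in this exterior. Make the discs transverse to $F$ and add 3-handles along them.

A section meets a fibre once, so each 3-handle cancels the 2-handle of its bundle. Thus $N$ is now a disjoint union of 7-balls. The 3-discs meet $\operatorname{im}F$ in finitely many interior points, and each such point adds one small 4-ball to $F^{-1}(N)$.

*Step 3: merge the balls.* Join the components of $N$ into one ball by 1-handles missing $\operatorname{im}F$. If two balls of $F^{-1}(N)$ lie in the same component of $X$, join them by an arc and apply the tubing move. Then $N$ remains a ball, and the two 4-balls become one. Repeat until each component of $X$ contains exactly one ball. ∎

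## 4. Proof of (I) and (II)

**Proof of (I).** It suffices to change one invariant $w_{ij}(f)$ by an arbitrary class while leaving the other three unchanged.

Represent the class by an embedded circle $c\subset M_i$. By general position, $f(c)$ bounds an embedded disc $d\subset\mathbb R^6$ that leaves $f(M)$ normally and otherwise misses it. Along $f(c)$, the vectors normal to both $f(M)$ and $d$ form an oriented 2-plane field in the normal bundle of $d$. This field extends over $d$, because the Grassmannian of oriented 2-planes in $\mathbb R^4$ is simply connected. Prolong $d$ slightly past its boundary and thicken it along the field. The result is a 4-ball $\Delta$ that meets $f(M)$ transversally, exactly in $f(c)\subset\operatorname{int}\Delta$.

Tube $f(M_j)$ to $\partial\Delta$. The new embedding is obtained from $f$ by a homotopy that pushes a small 3-ball of $M_j$ along the tube and across $\Delta$. The double set of this homotopy consists of a copy of $c$ in $\Sigma_{ij}$ and a circle in $\Sigma_{ji}$. The latter lies over the small 3-ball, so it is null-homologous. For the appropriate orientation of $\Delta$, the only effect on the four invariants is therefore to add $[c]$ to $w_{ij}$. ∎

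**Proof of (II).** Suppose that all $w_{ij}(f,f')$ vanish. Take a generic regular homotopy $f_t$ from $f$ to $f'$, stationary near $t=0$ and $t=1$. Since $2+2+1<6$, every $f_t$ is injective on $K$, so the homotopy is an isotopy on a neighbourhood of $K$. Extend this to an ambient isotopy $\Phi_t$ and replace $f_t$ by $\Phi_t^{-1}f_t$. This changes $f'$ only by an isotopy.

We may thus assume that $f_t=f$ outside a compact subset of the interiors of two 3-balls $B_j\subset M_j\setminus K$. Let $F$ be the track of $f_t$.

The map $B_j\times I\to\mathbb R^6$, $(x,t)\mapsto f_t(x)$, is a 4-chain whose boundary is a 3-sphere in $C$. Near $f(K)$, its intersection with $f(M_i)$ is the projection of $\Sigma_{ij}$. So (2) sends this sphere to
$$\pm\bigl(w_{1j}(f,f'),\,w_{2j}(f,f')\bigr)=0,$$
and the sphere is null-homotopic in $C$.

Consequently, for small $\varepsilon$, we can redefine $F$ on each ball $B_j\times[\varepsilon,1-\varepsilon]$, keeping it fixed near the boundary, so that this ball maps into $Q$. The tangent bundle of $\mathbb R^6\times I$ is trivial, so the differential of the old $F$ gives a bundle monomorphism covering the new map. By (E), the new map can be taken to be an immersion. A small perturbation makes it self-transverse.

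By Lemma 2 it is an almost concordance from $f$ to $f'$. By Lemma 1, $[f']=[f]\#[g]$, where $g$ is its link. ∎

## 5. Two linking number computations

Suppose that the components of a spherical link $g$ bound disjoint, compact, connected, properly embedded, normally framed 4-manifolds $V_1,V_2\subset D^7$. Define
$$\ell_{ij}\in H^2(V_i;\mathbb R)=H^2(V_i,\partial V_i;\mathbb R),\qquad \ell_{ij}(z)=\operatorname{lk}(z^+,V_j).$$

**Lemma 3.** *We have*
$$-\lambda_1(g)=\ell_{12}^2+2\ell_{21}\ell_{22},\qquad -\lambda_2(g)=\ell_{21}^2+2\ell_{12}\ell_{11}.$$

*Proof.* By symmetry it suffices to prove the first formula. Take disjoint tubular neighbourhoods $V_i\times D^3$. Let $\omega_j$ be a closed 2-form on $D^7\setminus V_j$ whose periods are the linking numbers with $V_j$. By adding exact forms we arrange that
$$\omega_1=0\ \text{ on }\partial V_2\times D^3,\qquad \omega_2=h^*\sigma\ \text{ on }S^6\setminus\partial V_2,$$
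with $h$ as in the definition of $\lambda_1$ and $\sigma$ as in (D). In particular, $\omega_2^2=0$ on $S^6\setminus\partial V_2$. Stokes' theorem on the exterior of the two tubular neighbourhoods gives
$$\int_{V_1\times S^2}\omega_1\wedge\omega_2^2+\int_{V_2\times S^2}\omega_1\wedge\omega_2^2=0.\tag{4}$$
On $V_i\times S^2$, the class of $\omega_i$ is $\ell_{ii}+u$, where $u$ is the positive generator of $H^2(S^2)$.

In the second integral, $\omega_1$ extends over $V_2\times D^3$ and vanishes over $\partial V_2$. Its relative class is therefore the pullback of $\ell_{21}$. The integral equals $\ell_{21}(\ell_{22}+u)^2=2\ell_{21}\ell_{22}$.

In the first integral, $\omega_2^2$ extends over $V_1\times D^3$ and vanishes over $\partial V_1$. Its relative class is therefore pulled back from $(V_1,\partial V_1)$, and the integral equals $\int_{V_1}\omega_2^2$. Write $\omega_2|_{V_1}=\omega+d\eta$, where $\omega$ is closed and vanishes on $\partial V_1$. On $\partial V_1$ we have $d\eta=h^*\sigma$, so (D) gives
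$$\int_{V_1}\omega_2^2=\int_{V_1}\omega^2+\int_{\partial V_1}\eta\wedge d\eta=\ell_{12}^2+\lambda_1(g).$$
Substitute both values into (4). ∎

The second computation is the usual description of Whitney invariants by linking numbers.

**Lemma 4.** *For every embedding $f$ of $M$ and every $z\in H_2(M_i)$,*
$$\operatorname{lk}\bigl(f(z)^+,f(M_j)\bigr)=\pm\,w_{ij}(f)\cdot z .$$

*Proof.* For $f=f^0$ the left side is zero. If $i\ne j$, this holds because the components lie in disjoint balls. If $i=j$, note that the normal bundle of $f^0(M_i)$ in $S^5$ has zero Euler class and so is trivial. We may therefore use a framing whose first vector is normal to $S^5$. The push-off then bounds in an open hemisphere.

For general $f$, let $F$ be the track of a generic regular homotopy from $f^0$ to $f$, and extend the framing over $F$. The change in the linking number is, up to a fixed sign, the intersection number of the push-off of $F(z\times I)$ with $F(M_j\times I)$. These intersection points correspond, with their signs, to the points of $(z\times I)\cap\Sigma_{ij}$. ∎

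## 6. Proof of (III)

By Lemma 1 and (B), it suffices to show that the values of $(\lambda_1,\lambda_2,r_1,r_2)$ on links of almost concordances from $f$ to itself form exactly the set $\mathrm{Stab}_f$. Write $w_{ij}=w_{ij}(f)$.

### Every value lies in $\mathrm{Stab}_f$

Let $(F,N)$ be an almost concordance from $f$ to $f$ with link $g$. Glue its ends, and regard $\mathbb R^6\times S^1$ as a tubular neighbourhood of a circle in $S^7$. We obtain a map $\bar F:M\times S^1\to S^7$. It embeds the manifolds
$$V_i=(M_i\times S^1)\setminus\operatorname{int}D_i$$
disjointly in the ball $D^7=S^7\setminus\operatorname{int}N$. Orient $D^7$ and the $V_i$ so that the boundary link is $g$.

Each $V_i$ has signature zero. Its normal bundle is stably trivial, since $V_i$ is parallelisable. It is then trivial, because $V_i$ is homotopy equivalent to a 3-complex, $\pi_1SO(3)=\pi_1SO$, and $\pi_2SO(3)=0$. So (A) and Lemma 3 apply.

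We have $H_2(V_i)=H_2(M_i)\oplus\bigl(H_1(M_i)\times[S^1]\bigr)$. On the first summand, linking numbers can be computed in the slice $\mathbb R^6\times0$. So Lemma 4 gives $\ell_{ij}(z)=\pm w_{ij}\cdot z$. On the second summand, Poincaré duality gives unique integral classes $a_{ij}\in H_2(M_i)$ such that
$$\ell_{ij}(c\times S^1)=c\cdot a_{ij}\qquad\text{for all }c\in H_1(M_i).$$
Thus $\ell_{ij}=\pm\, w_{ij}^*\times1\pm a_{ij}^*\times\tau$, where the star denotes the Poincaré dual in $M_i$ and $\tau$ generates $H^1(S^1)$. Multiplying in $M_i\times S^1$, we get
$$\ell_{ij}\ell_{ik}=\pm(w_{ij}\cdot a_{ik}+w_{ik}\cdot a_{ij}).$$
Now Lemma 3 and (A) give, with the same sign in all four lines,
$$
\begin{aligned}
\pm\lambda_1(g)&=2(w_{12}\cdot a_{12}+w_{21}\cdot a_{22}+w_{22}\cdot a_{21}),\\
\pm\lambda_2(g)&=2(w_{21}\cdot a_{21}+w_{12}\cdot a_{11}+w_{11}\cdot a_{12}),\\
\pm r_1(g)&=w_{11}\cdot a_{11},\\
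\pm r_2(g)&=w_{22}\cdot a_{22}.
\end{aligned}\tag{5}
$$
This is the sum (1) with $(\alpha,\beta,\gamma,\delta)=\pm(a_{11},a_{12},a_{22},a_{21})$.

### Every element of $\mathrm{Stab}_f$ occurs

By (5), it suffices to realise four arbitrary classes $a_{ij}\in H_2(M_i)$.

For a 4-cycle in $C\times\frac12$ and a loop $c$ in $K$, the linking number with $f(c)\times S^1$ in $S^7$ equals, up to a fixed sign, the linking number with $f(c)$ in $\mathbb R^6$. So by (3) there are maps $S_1,S_2:S^4\to Q$ with
$$\operatorname{lk}\bigl(f(c)\times S^1,\,S_j\bigr)=c\cdot a_{ij}\qquad\text{for every loop }c\text{ in }K\cap M_i .$$
The bundle $TS^4$ embeds in the trivial bundle of rank 7, so by (E) we may take the $S_j$ to be immersions.

Start with $f\times\mathrm{id}_I$. For each $j$, join its $j$-th component to $S_j$ by a tube inside $Q$. After a small perturbation we obtain an immersion $F$ that satisfies the hypotheses of Lemma 2 with $f'=f$. So $F$ is an almost concordance from $f$ to $f$, with $N\subset Q$.

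Let $c$ be a loop in $K\cap M_i$; such loops generate $H_1(M_i)$. The torus $f(c)\times S^1$ lies outside $Q$. Hence a close push-off $T=f(c)^+\times S^1$ misses $N$, the spheres $S_j$ and the solid tubes. In the complement of $T$, the cycle $\bar F(M_j\times S^1)$ is homologous to $f(M_j)\times S^1+S_j$. Therefore
$$\ell_{ij}(c\times S^1)=\operatorname{lk}\bigl(T,\,f(M_j)\times S^1\bigr)+\operatorname{lk}(T,S_j).$$
The first term is zero: $f(c)^+$ bounds a disc in $\mathbb R^6$ missing $f(M)$, and $T$ bounds the product of this disc with $S^1$. The second term is $c\cdot a_{ij}$. So $F$ has the prescribed classes $a_{ij}$. This proves (III) and completes the proof of the Theorem. ∎

## 7. Remarks

**Remark 1 (signs).** Statement (III) is unchanged if all four Whitney invariants are negated, or if all of $\lambda_1,\lambda_2,r_1,r_2$ are negated. It does depend on the sign of $r$ relative to that of the $\lambda_i$. In [Av22] this sign is determined by the identity
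$$r(g_1\#g_2)=r_1(g)+r_2(g)+\tfrac12\bigl(\lambda_1(g)+\lambda_2(g)\bigr),$$
where $g_1\#g_2$ is the knot obtained by tubing the two components of $g$ together.

Our convention is the same. For the links of §6, the knot $g_1\#g_2$ bounds the boundary connected sum of $V_1$ and $V_2$. So (A) gives
$$r(g_1\#g_2)=-\tfrac12(\ell_{11}+\ell_{12})^2-\tfrac12(\ell_{21}+\ell_{22})^2,$$
which is the identity above, by Lemma 3. By (I) and §6, there are such links with $\lambda_1+\lambda_2\neq0$ when $M_1=S^1\times S^2$. So the opposite sign of $r$ would violate the identity.

**Remark 2 (the connected case).** Omit $M_2$ and Lemma 3, and replace (B) by the injectivity of $r$. The same proof then shows that $W_1:E^6(M_1)\to H_1(M_1)$ is onto, and that $E^6(S^3)\cong\mathbb Z$ acts transitively on its fibres. The stabiliser of $[f]$ is $\{W_1(f)\cdot\alpha:\alpha\in H_2(M_1)\}$. This is Skopenkov's classification [Sk08].
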